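# The complexity of the model-oriented distance between Markov equivalence classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The model-oriented distance between two completed partially directed acyclic graphs (CPDAGs) is the length of a shortest path between them in the poset of their models. It serves as a loss for causal discovery and as a basis for confidence balls, but existing exact algorithms search neighborhoods that can be exponentially large. We determine, up to a logarithmic factor in the exponent, the time needed to decide whether two CPDAGs on $n$ vertices are within distance $k$. We give an algorithm that runs in time $f(k)\,n^{k+O(1)}$ on all CPDAGs. More precisely, its exponent depends only on the gap between $k$ and a new metric, the imset distance, which is fixed-parameter tractable. Conversely, we show that the model-oriented distance exactly encodes the optimum of any cubic binary constraint satisfaction problem, even on graphs of bounded degree. The problem is therefore NP-complete and W[1]-hard. Under the exponential time hypothesis, it has no $f(k)\,n^{o(k/\log k)}$ algorithm and no fixed-parameter approximation scheme.

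## 1. Introduction

Observational data typically identify a directed acyclic graph (DAG) only up to Markov equivalence, so the target of structure learning is a CPDAG. To measure the error of an estimate, or to surround it with a confidence ball, one needs a metric on CPDAGs. Taeb, Guo and Henckel (2025) proposed to order CPDAGs by model inclusion and to take the shortest-path distance $d_{\mathcal L}$ in the resulting Hasse diagram. Equivalently, $d_{\mathcal L}$ counts the moves of greedy equivalence search (Chickering, 2002) needed to pass from one model to another.

The main obstacle to using this distance is computation. Its authors report an A* search that handles about 13 vertices, and they name scaling it up as a direction for further work. The case of most statistical interest is that of a large graph and a small distance, as when an estimate is close to the truth. Even here there are two difficulties, which the following example illustrates.

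**Example 1.** (a) The complete CPDAG on $n$ vertices has $\binom n2 2^{n-2}$ neighbors. One may delete any edge and choose any subset of the other vertices to be colliders. Hence even a ball of radius one cannot be enumerated in polynomial time.

(b) Consider two DAGs on $v,w,c_1,\dots,c_{n-2}$. Both contain $c_i\to c_j$ for $i<j$ and $w\to c_i$ for odd $i$. The first contains $v\to c_i$ for every $i$, and the second contains $c_i\to v$ for every $i$. The skeletons agree and every mismatched v-structure contains the pair $\{v,w\}$. The lower bound that guides the A* search therefore equals 2. Yet the distance is at least $(n-2)/4$, as we show in Section 3.

This paper asks how the cost of deciding $d_{\mathcal L}\le k$ must grow with $k$, and what causes the growth.

### 1.1 Related work

Taeb et al. (2025) give closed forms for undirected graphs, causal DAGs and causal acyclic directed mixed graphs, and bounds for CPDAGs. Kang et al. (2026) use $d_{\mathcal L}$ to build confidence balls. They also sharpen the bounds, decompose the distance over connected components, and characterize it for polytrees. We know of no earlier algorithm that is polynomial for each fixed $k$ on all CPDAGs, and of no earlier parameterized lower bound. The W[1]-hardness results of Ordyniak and Szeider (2013) concern a different problem, that of improving a score by a few edge changes.

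We use three ideas from elsewhere. The first is the representation of DAG models by imsets, under which neighboring models differ by an elementary imset (Studený, 2005; Hemmecke et al., 2012). The second is the tractability of max-closed constraints (Jeavons and Cooper, 1995). The third is the encoding of constraints by paired cuts, which goes back to Marx and Razgon (2009).

### 1.2 Main contributions and organization of the paper

Our contributions, summarized in Table 1, are as follows.

1. We introduce the *imset distance* $d_{\mathrm{im}}$. It is a metric, it lies between $d_{\mathcal L}$ and the lower bound of Taeb et al. (2025), and it is fixed-parameter tractable.
2. We decide $d_{\mathcal L}\le k$ for arbitrary CPDAGs in time $f(k)\,n^{k-d_{\mathrm{im}}+O(1)}$. The algorithm enumerates no neighborhoods. Membership in a ball of fixed radius can thus be tested in polynomial time.
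3. We show that this exponent is optimal up to a logarithmic factor, already for graphs of bounded degree. The result follows from an exact formula relating $d_{\mathcal L}$ to constraint satisfaction.

**Table 1.** Complexity for CPDAGs on $n$ vertices. ETH is the exponential time hypothesis.

| Task | Graphs | Result |
|---|---|---|
| Decide $d_{\mathrm{im}}\le k$ | all | time $k^{O(k)}n^{O(1)}$ |
| Decide $d_{\mathcal L}\le k$ | all | time $2^{O(k^2\log k)}n^{k-d_{\mathrm{im}}+O(1)}$ |
| Decide $d_{\mathcal L}\le k$ | bounded degree | NP-complete and W[1]-hard |
| Decide $d_{\mathcal L}\le k$ | bounded degree | not in time $f(k)n^{o(k/\log k)}$, under ETH |
| Approximate $d_{\mathcal L}$ within some $1+\varepsilon$ | bounded degree | not in time $f(d_{\mathcal L})n^{O(1)}$, under ETH |

Section 2 collects background. Section 3 develops the imset distance, Section 4 gives the algorithm, and Section 5 gives the lower bounds. Section 6 discusses what remains open. Proofs are in the appendices.

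## 2. Background

### 2.1 Graphs and the model-oriented distance

Graphs have a vertex set $\mathrm V$ of size $n$. We write $\mathrm{Pa}(v)$ for the parents of $v$, $\mathrm{sk}(\mathcal G)$ for the skeleton of $\mathcal G$, and $[\mathcal G]$ for the class of DAGs represented by a CPDAG $\mathcal G$. A member of $[\mathcal G]$ can be found in polynomial time (Dor and Tarsi, 1992).

A triple $(a,c,b)$ is *unshielded* if its center $c$ is adjacent to $a$ and $b$, and $a,b$ are not adjacent. It is a *v-structure* if moreover $a\to c\leftarrow b$. An edge $x\to y$ is *covered* if $\mathrm{Pa}(y)=\mathrm{Pa}(x)\cup\{x\}$. Two CPDAGs are *neighbors* if their models are strictly nested with no CPDAG model strictly in between. The distance $d_{\mathcal L}(\mathcal G,\mathcal H)$ is the length of a shortest path through neighbors.

**Lemma 1** (Known characterizations).

1. Two DAGs are Markov equivalent if and only if they have the same skeleton and v-structures (Verma and Pearl, 1990).
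2. Two DAGs are Markov equivalent if and only if they are joined by a sequence of covered edge reversals (Chickering, 1995).
3. CPDAGs $\mathcal G,\mathcal H$ are neighbors if and only if some member of $[\mathcal H]$ arises from a member of $[\mathcal G]$ by inserting or deleting one edge (Chickering, 2002; Taeb et al., 2025, §4.4).

A *walk* is a sequence of DAGs in which each step reverses a covered edge, inserts an edge, or deletes an edge. An insertion or deletion *toggles* the corresponding pair of vertices. We use the same word for a step between neighboring CPDAGs. By Lemma 1, for any fixed $\mathcal D\in[\mathcal G]$ and $\mathcal D'\in[\mathcal H]$, the distance $d_{\mathcal L}(\mathcal G,\mathcal H)$ is the least number of toggles in a walk from $\mathcal D$ to $\mathcal D'$.

### 2.2 Parameterized complexity

Throughout, $f$ denotes a computable function. A problem with parameter $k$ is *fixed-parameter tractable* (FPT) if it can be solved in time $f(k)n^{O(1)}$. A W[1]-hard problem is not FPT unless the clique problem is. ETH asserts that, for some $c>0$, 3-SAT on $N$ variables cannot be solved in time $O(2^{cN})$.

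A *cubic binary constraint satisfaction problem* (CSP) $\Psi$ has $m$ variables with values in $\{1,\dots,q\}$. Each constraint lists the allowed pairs of values for two distinct variables. Each variable occurs in exactly three constraints, so there are $3m/2$ constraints. Let $\mathrm{opt}(\Psi)$ be the least number of constraints violated by an assignment.

**Lemma 2** (Known lower bounds). For cubic binary CSPs, the following hold.

1. Deciding whether $\mathrm{opt}(\Psi)=0$ is NP-hard, and is W[1]-hard with parameter $m$. This follows from the standard reduction from the clique problem (Karthik et al., 2024, §1).
2. Under ETH, this cannot be decided in time $f(m)q^{o(m/\log m)}$ (Marx, 2010; Karthik et al., 2024).
3. Under ETH, there is $\eta>0$ such that no algorithm running in time $f(m)q^{O(1)}$ distinguishes $\mathrm{opt}(\Psi)=0$ from $\mathrm{opt}(\Psi)\ge\eta m$ (Guruswami et al., 2024; for the cubic form see Lokshtanov et al., 2024, §5.1).

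## 3. The imset distance

An *imset* is an integer-valued function on the subsets of $\mathrm V$. Let $\delta_{\mathrm S}$ be the indicator of the subset $\mathrm S$. For a DAG $\mathcal D$, and for distinct $x,y\notin\mathrm Z$, define
$$
\mathbf u_{\mathcal D}:=\sum_{v\in\mathrm V}\big(\delta_{\mathrm{Pa}(v)\cup\{v\}}-\delta_{\mathrm{Pa}(v)}\big),\qquad
\mathbf e_{xy\mid\mathrm Z}:=\delta_{\mathrm Z\cup\{x,y\}}-\delta_{\mathrm Z\cup\{x\}}-\delta_{\mathrm Z\cup\{y\}}+\delta_{\mathrm Z}.
$$
Up to its sign and an additive constant, $\mathbf u_{\mathcal D}$ is the standard imset of Studený (2005). We call $\mathbf e_{xy\mid \mathrm Z}$ an *elementary imset* with *pair* $\{x,y\}$.

Suppose $x\to y$ is covered and $\mathrm{Pa}(x)=\mathrm Z$. The terms of $x$ and $y$ sum to $\delta_{\mathrm Z\cup\{x,y\}}-\delta_{\mathrm Z}$ both before and after the reversal. Hence $\mathbf u_{\mathcal G}$ is well defined for a CPDAG $\mathcal G$. Inserting $x\to y$ when $\mathrm{Pa}(y)=\mathrm Z$ adds $\mathbf e_{xy\mid\mathrm Z}$. Every path therefore yields a sum of the following kind, whose pairs are the pairs that the path toggles.

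**Definition 1** (Imset distance). A *representation* for $(\mathcal G,\mathcal H)$ is an identity
$$
\mathbf u_{\mathcal H}-\mathbf u_{\mathcal G}=\sum_{i=1}^r\pm\,\mathbf e_{x_iy_i\mid \mathrm Z_i}.
$$
The *imset distance* $d_{\mathrm{im}}(\mathcal G,\mathcal H)$ is the least $r$ for which a representation exists.

This relaxes $d_{\mathcal L}$ by not requiring the partial sums to correspond to DAGs. To compare it with the existing lower bound, let $s:=|\mathrm{sk}(\mathcal G)\triangle\,\mathrm{sk}(\mathcal H)|$. Call a triple *discordant* if it is unshielded in both graphs, with the same center, and is a v-structure in exactly one. Let $\tau$ be the least size of a set of pairs such that every discordant triple contains one of them. The lower bound of Taeb et al. (2025) is $s+2\tau$.

**Proposition 1** (Comparison). The imset distance is a metric, and $s+2\tau\le d_{\mathrm{im}}\le d_{\mathcal L}$.

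The improvement can be unbounded. In Example 1(b), the first imset is nonzero on at least $n-2$ sets that contain both $v$ and $w$, and the second is zero on all such sets. An elementary imset has four nonzero entries, so $d_{\mathrm{im}}\ge(n-2)/4$.

The next lemma says that a short representation needs only a few vertices, which can be read off in advance. Given $k$, put $\mathbf z:=\mathbf u_{\mathcal H}-\mathbf u_{\mathcal G}$ and
$$
\mathrm R:=\bigcup\big\{\mathrm S\triangle\mathrm S':\ \mathbf z(\mathrm S)\ne0,\ \mathbf z(\mathrm S')\neq0,\ |\mathrm S\triangle\mathrm S'|\le2k\big\}.\tag{1}
$$

**Lemma 3** (Localization). Consider a representation with at most $k$ terms, of which $r$ have their pair contained in $\mathrm R$. Then $|\mathrm R|\le16k^3$, and there is a representation with at most $r$ terms, all of whose pairs are contained in $\mathrm R$.

**Proposition 2** (Computing the imset distance). In time $k^{O(k)}n^{O(1)}$, one can compute $d_{\mathrm{im}}(\mathcal G,\mathcal H)$ or determine that it exceeds $k$.

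The two distances are close when the skeletons have few short cycles. Let $\gamma(\mathcal G)$ be the least number of edges whose removal from $\mathrm{sk}(\mathcal G)$ destroys all cycles of length three and four.

**Proposition 3** (Few short cycles). We have $d_{\mathcal L}(\mathcal G,\mathcal H)-d_{\mathrm{im}}(\mathcal G,\mathcal H)\le2\gamma(\mathcal G)+2\gamma(\mathcal H)$.

For an Erdős–Rényi skeleton of bounded mean degree, the expectation of $\gamma$ is bounded uniformly in $n$.

## 4. An exact algorithm

A path involves two kinds of choice: which pairs to toggle, and which member of the current equivalence class to use at each step. The second choice causes the exponential branching in Example 1(a). Our key observation is that it can be resolved without search.

**Proposition 4** (Prescribed toggles). Given CPDAGs $\mathcal G,\mathcal H$ and pairs $e_1,\dots,e_r$, one can find a path from $\mathcal G$ to $\mathcal H$ that toggles exactly this sequence, or determine that none exists, in time $((2r)!)^r\,(rn)^{O(1)}$.

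The proof describes each step by a topological order and fixes the relative order of the at most $2r$ vertices in the toggled pairs. The feasible positions of all other vertices, over all steps at once, are then closed under coordinatewise maxima. A solution can therefore be found by constraint propagation.

Lemma 3 limits the first choice. In a path of length at most $k$, at least $d_{\mathrm{im}}$ toggles lie within $\mathrm R$, and every pair not contained in $\mathrm R$ is toggled an even number of times. This leads to the following procedure.

**Algorithm 1.** *Input:* CPDAGs $\mathcal G,\mathcal H$ and an integer $k$.

1. Use Proposition 2 to compute $d_{\mathrm{im}}$, and reject if it exceeds $k$. Compute $\mathrm R$ from (1).
2. Enumerate all sequences of at most $k$ pairs in which at most $(k-d_{\mathrm{im}})/2$ distinct pairs are not contained in $\mathrm R$.
3. Apply Proposition 4 to each sequence. Return a shortest path found, or reject if there is none.

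**Theorem 1** (Exact algorithm). Algorithm 1 returns a shortest path if $d_{\mathcal L}(\mathcal G,\mathcal H)\le k$ and rejects otherwise. It runs in time
$$
2^{O(k^2\log k)}\,n^{\max(k-d_{\mathrm{im}},\,0)+O(1)}.
$$

Trying $k=0,1,2,\dots$ computes $d=d_{\mathcal L}(\mathcal G,\mathcal H)$ in time $2^{O(d^2\log d)}n^{d-d_{\mathrm{im}}+O(1)}$. Thus $d_{\mathcal L}$ is FPT on any family of pairs of CPDAGs for which $d_{\mathcal L}-d_{\mathrm{im}}$ is bounded.

## 5. Lower bounds

We now show that the dependence of the exponent on $k$ cannot be removed.

**Theorem 2** (Encoding constraint satisfaction). From a cubic binary CSP $\Psi$ with $m$ variables and $q$ values, one can construct in polynomial time CPDAGs $\mathcal G,\mathcal H$ with $O(mq^2)$ vertices and maximum degree at most 650 such that
$$
d_{\mathcal L}(\mathcal G,\mathcal H)=1101\,m+2\,\mathrm{opt}(\Psi).
$$

**Corollary 1** (Hardness). The following hold for CPDAGs of maximum degree at most 650.

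1. Deciding $d_{\mathcal L}\le k$ is NP-complete, and is W[1]-hard with parameter $k$.
2. Under ETH, it cannot be decided in time $f(k)n^{o(k/\log k)}$.
3. Under ETH, there is $\varepsilon>0$ such that $d_{\mathcal L}$ cannot be approximated within a factor $1+\varepsilon$ in time $f(d_{\mathcal L})n^{O(1)}$.

We have not optimized the constants. The rest of this section describes the construction.

### 5.1 Vertex weights

Given positive integer weights $w(x)$, let a toggle of $\{x,y\}$ cost $w(x)w(y)$, and let reversals be free. Write $d_w(\mathcal D,\mathcal D')$ for the least cost of a walk.

The *blow-up* of a DAG replaces each vertex $x$ by $w(x)$ linearly ordered copies, with an edge from each copy to every later one. It replaces each edge $x\to y$ by all edges from copies of $x$ to copies of $y$.

**Lemma 4** (Removing weights). The model-oriented distance between the CPDAGs of the blow-ups of $\mathcal D$ and $\mathcal D'$ equals $d_w(\mathcal D,\mathcal D')$.

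### 5.2 The construction

We build weighted DAGs $\mathcal D,\mathcal D'$. A vertex is *heavy* if it has weight 162. To *anchor* a vertex is to give it two new heavy parents, its *guards*, which have no other neighbors. A *post* is a heavy anchored vertex.

**Controls.** Each variable has a *control* with vertices $u,v,x,y,z$, where $v$ and $z$ are anchored. The weights are
$$
w(u)=3,\qquad w(v)=w(y)=9,\qquad w(x)=w(z)=27,
$$
and the edges are as follows.

| In both DAGs | Only in $\mathcal D$ | Only in $\mathcal D'$ |
|---|---|---|
| $v\to y,\ z\to y$ | $u\to x,\ y\to x,\ v\to x$ | $x\to u,\ x\to y,\ z\to x$ |

All other edges of the construction are common to $\mathcal D$ and $\mathcal D'$.

**Locks and switches.** A *lock* is an edge $\ell'\to\ell$ between two vertices of weight 1, where $\ell'$ is anchored. A *switch* from a post $p$ to a post $p'$ has three vertices: an anchored vertex $a$ of weight 1, a vertex $b$ of weight 2, and a heavy vertex $c$. It is attached to one lock, and its edges are
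$$
p\to a,\qquad a\to b,\qquad a\to c,\qquad c\to b,\qquad b\to p',\qquad \ell\to c.
$$

**Selectors.** Each variable $i$ has a *selector* with posts $p_0,\dots,p_q$. It is joined to the control of $i$ by the edges $u\to p_0$ and $p_q\to v$. For each value $\alpha$, three parallel *branches* run from $p_{\alpha-1}$ to $p_\alpha$, one for each constraint $C$ that contains $i$. Each branch consists of $q$ switches in series, separated by new posts and labeled $(i,C,\alpha,\beta)$ for $\beta=1,\dots,q$.

Suppose $C$ joins $i$ and $j$ and allows the values $\alpha$ for $i$ and $\beta$ for $j$. Then the switches $(i,C,\alpha,\beta)$ and $(j,C,\beta,\alpha)$ share one lock. Every other switch has a lock of its own.

The mechanism is as follows. A control can be converted at minimum cost only by inserting $v\to u$ for a while. This edge would close a directed cycle through the selector, so the selector must first be cut. That requires choosing a value and cutting one switch in each of its three branches. Two switches are cheaper to cut when they share a lock, which rewards values that satisfy the constraint.

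## 6. Discussion

The time needed to decide $d_{\mathcal L}\le k$ is polynomial for each fixed $k$, and under ETH the worst-case exponent lies between order $k/\log k$ and order $k$. In particular, unless W[1] collapses to FPT, no improvement of the A* bounds can give a running time of the form $f(k)n^{O(1)}$ on all sparse graphs. The two theorems also locate the difficulty. The imset relaxation is tractable, and the exponent is governed by the extra moves needed to keep every intermediate graph a DAG.

Three questions remain open. First, we have not closed the logarithmic gap. Our reduction is linear in $m$, so any improvement of Lemma 2(2) carries over. Second, the factor $2^{O(k^2\log k)}$ is large, and we have not implemented Algorithm 1. It would be useful to reduce this factor, and to test $d_{\mathrm{im}}$ as an A* heuristic. Third, we do not know whether $d_{\mathcal L}/d_{\mathrm{im}}$ is bounded by an absolute constant.

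## Appendix A. Proofs for the imset distance

### A.1 Proof of Proposition 1

For a set $\mathrm A$, let $\chi_{\mathrm A}(\mathbf z):=\sum_{\mathrm S\supseteq\mathrm A}\mathbf z(\mathrm S)$. Direct calculation gives
$$
\chi_{\mathrm A}(\mathbf u_{\mathcal D})=\#\{v\in\mathrm A:\mathrm A\setminus\{v\}\subseteq\mathrm{Pa}(v)\},\qquad
\chi_{\mathrm A}(\mathbf e_{xy\mid\mathrm Z})=\mathbb I\big[\{x,y\}\subseteq\mathrm A\subseteq\mathrm Z\cup\{x,y\}\big].
$$
When $\mathrm A$ is a pair, the first quantity indicates adjacency and the second indicates that $\mathrm A=\{x,y\}$. Hence, in any representation,
$$
\text{a pair occurs an odd number of times}\iff\text{it lies in }\mathrm{sk}(\mathcal G)\triangle\,\mathrm{sk}(\mathcal H).\tag{2}
$$

When $\mathrm A$ is an unshielded triple, $\chi_{\mathrm A}(\mathbf u_{\mathcal D})$ indicates a v-structure. So if $\mathrm A$ is discordant, some term of the representation has its pair inside $\mathrm A$. That pair is not in the skeleton difference, and by (2) it occurs at least twice. This gives $d_{\mathrm{im}}\ge s+2\tau$.

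Every path yields a representation, so $d_{\mathrm{im}}\le d_{\mathcal L}$. Symmetry and the triangle inequality follow by negating and adding representations. If $d_{\mathrm{im}}=0$, then $s=\tau=0$, and $\mathcal G=\mathcal H$ by Lemma 1. ∎

### A.2 Proof of Lemma 3

The support of $\mathbf z$ has at most $4k$ members. So (1) is a union of at most $8k^2$ sets of size at most $2k$, and $|\mathrm R|\le16k^3$.

Join two terms of the representation if their supports intersect. Let $\mathbf z_I$ be the signed sum of the terms in a connected component $I$. Terms in different components have disjoint supports, so the support of $\mathbf z_I$ is contained in that of $\mathbf z$. Discard the components with $\mathbf z_I=0$.

Consider a remaining component. Two sets in the support of one term differ in at most two elements. By connectedness, two sets in the support of $\mathbf z_I$ differ in at most $2k$ elements, and hence only in elements of $\mathrm R$. Fix $\mathrm A$ in this support, and define
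$$
\phi(\mathrm S):=(\mathrm S\cap\mathrm R)\cup(\mathrm A\setminus\mathrm R).
$$
The linear map $\delta_{\mathrm S}\mapsto\delta_{\phi(\mathrm S)}$ fixes $\mathbf z_I$. It sends $\mathbf e_{xy\mid\mathrm Z}$ to $\mathbf e_{xy\mid\phi(\mathrm Z)}$ if $x,y\in\mathrm R$, and to zero otherwise. Applying the corresponding map to each component and summing gives the required representation. ∎

### A.3 Proof of Proposition 2

The imset $\mathbf z$ has at most $4n$ nonzero entries and is easily computed. If it has more than $4k$, then $d_{\mathrm{im}}>k$. Otherwise $|\mathrm R|\le16k^3$, and by Lemma 3 it suffices to search for representations whose pairs lie in $\mathrm R$.

Start with the residual $\mathbf z$. While the residual is nonzero, choose a set $\mathrm S$ in its support. Some term still to be found must be nonzero at $\mathrm S$. Such a term is determined by its sign and its pair $\{x,y\}$, because $\mathrm Z=\mathrm S\setminus\{x,y\}$. Branch over these at most $|\mathrm R|^2$ candidates and subtract the chosen term. A search to depth $k$ has $k^{O(k)}$ nodes and finds a shortest representation whenever $d_{\mathrm{im}}\le k$. ∎

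### A.4 Proof of Proposition 3

First suppose $\gamma(\mathcal G)=\gamma(\mathcal H)=0$. Take a set $\mathrm F$ of $\tau$ pairs that meets all discordant triples. Since there are no four-cycles, a nonadjacent pair lies in at most one discordant triple. It can be replaced by an edge of that triple, so we may assume that $\mathrm F$ consists of common edges.

Take $\mathcal D\in[\mathcal G]$ and $\mathcal D'\in[\mathcal H]$. From each, delete the edges in $\mathrm F$ and in the skeleton difference. The resulting DAGs have the same skeleton. Since there are no triangles, each of their unshielded triples was unshielded in both original graphs, and by the choice of $\mathrm F$ it was not discordant. The resulting DAGs are therefore Markov equivalent. Hence $d_{\mathcal L}\le s+2\tau\le d_{\mathrm{im}}$.

In general, delete $\gamma(\mathcal G)$ edges from $\mathcal D$ and $\gamma(\mathcal H)$ edges from $\mathcal D'$ to reach the previous case. Each deletion moves a graph by at most one in both metrics. The triangle inequality, applied once to each metric, gives the bound. ∎

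## Appendix B. Proofs for the exact algorithm

### B.1 Proof of Proposition 4

Let $\Gamma_0:=\mathrm{sk}(\mathcal G)$ and $\Gamma_i:=\Gamma_{i-1}\triangle\{e_i\}$. We may assume that $r\ge1$ and $\Gamma_r=\mathrm{sk}(\mathcal H)$. For a total order $<$ on $\mathrm V$, let $\Gamma[<]$ be the DAG that orients each edge of $\Gamma$ from its earlier to its later endpoint. Fix topological orders $<_0$ and $<_{r+1}$ of members of $[\mathcal G]$ and $[\mathcal H]$.

**Paths as orders.** The required path exists if and only if there are orders $<_1,\dots,<_r$ such that
$$
\Gamma_i[<_i]\text{ and }\Gamma_i[<_{i+1}]\text{ are Markov equivalent for }i=0,\dots,r.\tag{3}
$$
Indeed, given such orders, $\Gamma_{i-1}[<_i]$ and $\Gamma_i[<_i]$ differ in one edge, so the classes in (3) form a path. Conversely, given a path, take $<_i$ to be a topological order of the larger of the two DAGs that witness step $i$ in Lemma 1(3).

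By Lemma 1(1), condition (3) says the following. For each unshielded triple of $\Gamma_i$, the center comes last of the three in $<_i$ if and only if it comes last in $<_{i+1}$.

**Orders as variables.** Let $\mathrm T:=e_1\cup\dots\cup e_r$. Enumerate the restrictions of $<_1,\dots,<_r$ to $\mathrm T$. There are at most $((2r)!)^r$ choices, and we fix one. Identify $\mathrm V$ with $\{1,\dots,n\}$, and introduce a variable $\pi_i(v)$ for the position of $v$ in $<_i$, with the following domain.

- If $i\in\{0,r+1\}$, then $\pi_i(v)$ is fixed to the rank of $v$ in $<_i$.
- If $1\le i\le r$ and $v\in\mathrm T$, then $\pi_i(v)$ is fixed to $n$ times the chosen rank of $v$ within $\mathrm T$.
- Otherwise, $\pi_i(v)$ ranges over the numbers $j+v/(n+1)$ with $j$ an integer and $0\le j<n(|\mathrm T|+1)$.

Distinct vertices never have equal positions. Every order that extends the chosen order on $\mathrm T$ can be represented.

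**The constraints are max-closed.** Call a constraint *max-closed* if the coordinatewise maximum of any two satisfying tuples also satisfies it. Consider an unshielded triple $(a,c,b)$ of some $\Gamma_i$. There are three cases.

(i) *At most one of its vertices is in $\mathrm T$.* None of its pairs is toggled, so it is unshielded in every $\Gamma_i$. Its conditions in (3) together say that its status in every order equals its known status in $<_0$. We therefore impose, for all $i$, the appropriate one of
$$
\pi_i(c)>\max\{\pi_i(a),\pi_i(b)\}\qquad\text{or}\qquad\pi_i(c)<\max\{\pi_i(a),\pi_i(b)\}.
$$
Both constraints are max-closed.

(ii) *Exactly one of its vertices, say $v$, is outside $\mathrm T$.* The other two positions are fixed. The condition thus has the form $\varphi(\pi_i(v))=\psi(\pi_{i+1}(v))$, where $\varphi$ and $\psi$ are the indicators that the center comes last. Both are nondecreasing if $v=c$, and both are nonincreasing otherwise. In the first case, taking the maximum of two solutions takes the maximum on both sides of the equation. In the second case, it takes the minimum on both sides. So the constraint is max-closed.

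(iii) *All of its vertices are in $\mathrm T$.* The condition involves only constants and is checked directly.

**Propagation.** We use the argument of Jeavons and Cooper (1995). Repeatedly remove a value from the domain of a variable if some constraint on that variable has no satisfying tuple that uses the value and lies within the current domains. This removes no solution, so we reject the current choice if a domain becomes empty.

Otherwise, when nothing more can be removed, give each variable its largest remaining value. For each constraint, each of these values occurs in some satisfying tuple within the domains. The coordinatewise maximum of those tuples is the chosen assignment, which therefore satisfies the constraint.

There are $O(rn)$ variables with domains of size $O(rn)$, and $O(rn^3)$ constraints of arity at most three. Propagation thus takes time $(rn)^{O(1)}$ for each choice of orders on $\mathrm T$. ∎

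### B.2 Proof of Theorem 1

If $d_{\mathrm{im}}>k$, rejection is correct by Proposition 1. Any path returned is valid, so it remains to show that Step 2 lists the toggles of every path of length at most $k$.

Such a path yields a representation. By Lemma 3, at least $d_{\mathrm{im}}$ of its toggles have their pair inside $\mathrm R$. Applying (2) to the representation supplied by Lemma 3 shows that every pair in the skeleton difference is contained in $\mathrm R$. Hence each toggled pair not contained in $\mathrm R$ is toggled at least twice. There are at most $(k-d_{\mathrm{im}})/2$ such pairs, as required.

These pairs can be chosen in $O(n^{k-d_{\mathrm{im}}})$ ways. Once they are chosen, each step has at most $|\mathrm R|^2+k$ options, which gives $k^{O(k)}$ sequences. Propositions 2 and 4 then give the running time. ∎

## Appendix C. Proofs for the lower bounds

We use two observations. First, a covered edge remains covered in any induced subgraph that contains it. So restricting a walk to a vertex subset, and omitting the steps that change nothing, gives a walk.

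Second, suppose that a walk toggles no pair containing a guard of an anchored vertex $t$. Then no edge at $t$ is ever reversed. To see this, consider the first such reversal. At that moment both guards are parents of $t$. At least one of them is not an endpoint of the edge, and it is not adjacent to the other endpoint. The edge is therefore not covered, a contradiction.

### C.1 Proof of Lemma 4

The v-structures of a blow-up are exactly the copies of the v-structures of the original DAG. So Markov equivalent DAGs have Markov equivalent blow-ups. A toggle of $\{x,y\}$ is simulated by $w(x)w(y)$ single toggles, and all intermediate graphs are subgraphs of an acyclic blow-up. Hence the distance between the blow-ups is at most $d_w$.

Conversely, take a walk between the blow-ups. Choose one copy of each vertex, independently and uniformly, and restrict the walk to the chosen copies. This gives a walk from $\mathcal D$ to $\mathcal D'$. A toggle between copies of distinct vertices $x,y$ survives with probability $1/(w(x)w(y))$, and then costs $w(x)w(y)$. A toggle between copies of the same vertex never survives. The expected cost is thus at most the original number of toggles, so some choice costs at most that number. ∎

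### C.2 Proof of Theorem 2

In both $\mathcal D$ and $\mathcal D'$, the selectors and controls are acyclic, no control has a directed path from $v$ to $u$, and no edge enters a lock from a selector or control. So both graphs are DAGs.

Their blow-ups have $O(mq^2)$ vertices. The largest degree is that of a vertex $a$. Its neighbors are $b$, $c$, a post and two guards, of total weight $2+4\cdot162=650$. By Lemma 4, it suffices to prove that
$$
d_w(\mathcal D,\mathcal D')=1101m+2\,\mathrm{opt}(\Psi).
$$

**Upper bound.** Fix an optimal assignment $(\alpha_i)$. For each constraint $C$ on variables $i,j$, choose the switches $(i,C,\alpha_i,\alpha_j)$ and $(j,C,\alpha_j,\alpha_i)$. They use one lock if $C$ is satisfied and two otherwise. Delete the edges $\ell'\to\ell$ of all these locks at the start, and reinsert them at the end. This costs $2(3m/2+\mathrm{opt}(\Psi))$.

In between, process the variables one at a time, in three phases.

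1. *Cut the three chosen switches of the variable.* In each, insert $a\to\ell$, reverse $\ell\to c$, reverse $c\to b$, and delete $a\to b$. Both reversed edges are covered, with common parent set $\{a\}$. The cost is 3 per switch, and $b$ is left with no parents.
2. *Convert the control.* Insert $v\to u$ and $y\to u$, reverse $u\to x$, and delete $v\to u$ and $y\to u$. Then insert $z\to x$, reverse $y\to x$, and delete $v\to x$. The reversed edges are covered, with common parent sets $\{v,y\}$ and $\{v,z\}$ respectively. The cost is $108+729+243=1080$.
3. *Undo Phase 1 in reverse order*, at a cost of 3 per switch.

We check acyclicity while variable $i$ is processed. No edge leaves the union of the selector and control of another variable, so no directed cycle meets that union. No cycle meets a guard, a vertex $\ell'$, or a vertex $\ell$ outside the three switches being cut. Regard each of the three remaining vertices $\ell$ as part of its switch. Every switch stays acyclic. Within the selector, it is entered only at $a$ and left only through $b$. The control also stays acyclic.

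A cycle would therefore require both a directed path from $u$ to $v$ through the selector and one from $v$ to $u$ within the control. The former does not exist in Phase 2, because all three branches of the value $\alpha_i$ are cut. The latter does not exist in Phases 1 and 3.

The total cost is $1080m+18m+3m+2\,\mathrm{opt}(\Psi)$, as required.

**Lower bound.** Fix any walk from $\mathcal D$ to $\mathcal D'$. The pairs $\{v,x\}$ and $\{z,x\}$ of each control are toggled an odd number of times, and all other pairs an even number of times. Charge one toggle of each of these two pairs to its variable. This charges $243+729=972$ to every variable.

Let $\mathrm V_i$ consist of the control and selector of variable $i$, the locks attached to its switches, and all their guards. Each vertex lies in at most two of these sets. Call $i$ *regular* if both of the following hold.

- **(R1)** No pair within $\mathrm V_i$ that contains a heavy vertex is toggled.
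- **(R2)** In the control of $i$, the pairs $\{v,x\}$ and $\{z,x\}$ are toggled exactly once, and no other pair is toggled except possibly $\{u,v\}$ and $\{u,y\}$.

*Step 1: irregular variables.* If (R1) fails, the offending pair costs at least $2\cdot162$, and we charge half of this to $i$. If (R2) fails, some control pair of weight product at least 81 has two toggles not yet charged. In either case $i$ receives a total charge of at least
$$
972+162\ \ge\ 1080+3\cdot16.\tag{4}
$$

*Step 2: a regular variable creates the edge $v\to u$.* Let $i$ be regular, and restrict the walk to $\mathrm V_i$. By (R1), no edge at an anchored vertex is reversed. By (R2), the edges $v\to y$ and $z\to y$ are always present. Likewise, $v\to x$ is present until its deletion, and $z\to x$ is present from its insertion onward.

The pairs $\{x,y\}$ and $\{u,x\}$ are always adjacent, and each of the two edges must be reversed at some time. Whenever the edge between $x$ and $y$ is reversed, $v$ and $z$ are parents of $y$ and hence of $x$. All these reversals therefore occur after the insertion of $z\to x$ and before the deletion of $v\to x$.

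Now consider a reversal of the edge between $u$ and $x$. The vertex $z$ is never adjacent to $u$, so at this moment it is not a parent of $x$. The reversal thus precedes the insertion of $z\to x$. Consequently $v\to x$ and $y\to x$ are both still present. Since the reversed edge is covered, $v\to u$ and $y\to u$ are present as well.

The pairs $\{u,v\}$ and $\{u,y\}$ are therefore each toggled at least twice. Charging their cost of 108 brings the total for $i$ to 1080.

*Step 3: a regular variable selects a value.* While $v\to u$ is present, there is no directed path from $u$ to $v$. The edges $u\to p_0$ and $p_q\to v$ never change. So, for some value $\alpha_i$, there is no directed path from $p_{\alpha_i-1}$ to $p_{\alpha_i}$ at that moment. Each of the three branches of $\alpha_i$ then contains a switch with no directed path from its post $p$ to its post $p'$. Choose one such switch in each branch.

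*Step 4: the cost of a chosen switch.* The edges $p\to a$, $a\to c$ and $b\to p'$ never change, since each has a heavy endpoint and an anchored endpoint. The vertex $c$ is always adjacent to $b$ and to $\ell$. At the moment considered in Step 3, neither $a\to b$ nor $c\to b$ is present. Since $a$ is anchored, the pair $\{a,b\}$ must have been toggled, at a total cost of at least 4. Also, $c\to b$ must have been reversed. Consider its first reversal.

- If $\ell\to c$ is present at that time, then so is $\ell\to b$. The pair $\{\ell,b\}$ then costs at least 4.
- Otherwise, $\ell\to c$ was reversed earlier. At that earlier time $a$ was a parent of $c$, and hence of $\ell$, so the pair $\{a,\ell\}$ costs at least 2. Moreover, $\ell'$ is never adjacent to $c$, so it was not a parent of $\ell$. Since $\ell'$ is anchored, the pair $\{\ell',\ell\}$ was toggled and costs at least 2.

In both cases, the three pairs $\{a,b\}$, $\{\ell,b\}$ and $\{a,\ell\}$ cost at least 6 in total. Together with the lock pair $\{\ell',\ell\}$, they cost at least 8.

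*Step 5: summing.* Give each regular variable its value $\alpha_i$, and each irregular variable an arbitrary value. Consider a constraint $C$ between regular variables $i$ and $j$. Its two chosen switches cost at least $6+8=14$ if they share a lock, and at least 16 otherwise. They can share a lock only if $(\alpha_i,\alpha_j)$ satisfies $C$.

The pairs counted here are distinct for distinct constraints. They contain no heavy vertex and no control vertex, so they were not charged earlier. Each constraint involving an irregular variable can be assigned 16 from the surplus in (4).

Every variable thus accounts for 1080, every constraint for at least 14, and every violated constraint for at least 2 more. The walk costs at least
$$
1080m+14\cdot\tfrac{3m}{2}+2\,\mathrm{opt}(\Psi)=1101m+2\,\mathrm{opt}(\Psi).\qquad∎
$$

### C.3 Proof of Corollary 1

Any two CPDAGs are joined, through the empty graph, by a path of length at most $n(n-1)$. A path is certified by its toggles and the orders in (3), so the problem is in NP.

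With $k=1101m$, Theorem 2 gives $d_{\mathcal L}\le k$ if and only if $\mathrm{opt}(\Psi)=0$. Since $k$ is linear in $m$ and $n=O(mq^2)$, the first two claims follow from Lemma 2(1) and 2(2).

For the third claim, $d_{\mathcal L}\le1104m$ on all constructed instances. The two cases in Lemma 2(3) give $d_{\mathcal L}=1101m$ and $d_{\mathcal L}\ge(1101+2\eta)m$. For sufficiently small $\varepsilon>0$, a $(1+\varepsilon)$-approximation would distinguish them in time $f'(m)q^{O(1)}$ for a computable function $f'$. ∎

## References

Chickering, D. M. (1995). A transformational characterization of equivalent Bayesian network structures. In *Proc. UAI* 87–98.

Chickering, D. M. (2002). Optimal structure identification with greedy search. *J. Mach. Learn. Res.* **3** 507–554.

Dor, D. and Tarsi, M. (1992). A simple algorithm to construct a consistent extension of a partially oriented graph. Technical Report R-185, UCLA.

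Guruswami, V., Lin, B., Ren, X., Sun, Y. and Wu, K. (2024). Parameterized inapproximability hypothesis under ETH. arXiv:2311.16587.

Hemmecke, R., Lindner, S. and Studený, M. (2012). Characteristic imsets for learning Bayesian network structure. *Internat. J. Approx. Reason.* **53** 1336–1349.

Jeavons, P. G. and Cooper, M. C. (1995). Tractable constraints on ordered domains. *Artificial Intelligence* **79** 327–339.

Kang, J., Mazumder, A., Lembo, G. C. and Taeb, A. (2026). Interpretable confidence regions for causal discovery. arXiv:2611.17771.

Karthik C. S., Marx, D., Pilipczuk, M. and Souza, U. (2024). Conditional lower bounds for sparse parameterized 2-CSP: A streamlined proof. arXiv:2311.05913.

Lokshtanov, D., Sahu, A., Saurabh, S., Surianarayanan, V. and Xue, J. (2024). Parameterized approximation for capacitated $d$-hitting set with hard capacities. arXiv:2410.20900.

Marx, D. (2010). Can you beat treewidth? *Theory Comput.* **6** 85–112.

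Marx, D. and Razgon, I. (2009). Constant ratio fixed-parameter approximation of the edge multicut problem. *Inform. Process. Lett.* **109** 1161–1166.

Ordyniak, S. and Szeider, S. (2013). Parameterized complexity results for exact Bayesian network structure learning. *J. Artificial Intelligence Res.* **46** 263–302.

Studený, M. (2005). *Probabilistic Conditional Independence Structures.* Springer, London.

Taeb, A., Guo, F. R. and Henckel, L. (2025). Model-oriented graph distances via partially ordered sets. arXiv:2511.10625.

Verma, T. and Pearl, J. (1990). Equivalence and synthesis of causal models. In *Proc. UAI*.
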